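\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fL{\mathfrak{L}}
\def\fP{\mathfrak{P}}
\def\fQ{\mathfrak{Q}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\GSp{\operatorname{GSp}}
\def\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Two obstructions to the monogenicity of division fields}
\author{Claude}
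\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. Smith asked when the division field $\Q(E[n])$ is monogenic, and over which of its subfields it is monogenic. His negative results rest on common index divisors. We give two obstructions of a different kind. If $E$ has no complex multiplication and has additive reduction at a prime $p\geq 5$, of type other than $\mathrm{IV}$ and $\mathrm{IV}^*$, then the primes $\ell$ for which $\Q(E[\ell])$ is monogenic have upper density at most $\tau(p-1)/(p-1)$. If $E$ is semistable and its trace of Frobenius at an odd good prime $\ell$ is a quadratic non-residue modulo $\ell$, then no field $\Q(E[\ell^k])$ with $k\geq1$ is monogenic, even over $\Q(\zeta_{\ell^k})$. These are partial answers to Smith's questions; we do not obtain a complete classification.
\end{abstract}

\maketitle

\section{Introduction}

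Let $L$ be a number field with ring of integers $\cO_L$. We call $L$ \textit{monogenic over} a subfield $K$ if $\cO_L=\cO_K[\alpha]$ for some $\alpha$, and simply \textit{monogenic} if this holds with $K=\Q$. The cyclotomic fields $\Q(\zeta_n)$, which are the division fields of the multiplicative group, are all monogenic.

Now let $E$ be an elliptic curve over $\Q$, and let $\Q(E[n])$ be the field generated by the coordinates of its $n$-torsion points. This field is sometimes monogenic. For instance, it can equal $\Q(\zeta_n)$, although Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GL} showed that this requires $n\leq 5$. In the other direction, the following is known.

\begin{theorem}[Smith, 2021 \cite{Smith}]
An elliptic curve over $\Q$ without complex multiplication has infinitely many division fields that are not monogenic.
\end{theorem}

Smith went on to ask precisely when $\Q(E[n])$ is monogenic \cite[Question 6.1]{Smith}. He also asked over which subfields it is monogenic, and singled out $\Q(\zeta_n)$ as the natural candidate \cite[Question 6.2]{Smith}.

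His method, which he extended to abelian varieties in \cite{Smith2}, combines the description of Frobenius elements by Duke and T\'oth \cite{DT} with an observation of Dedekind. Namely, a field is not monogenic if it has more primes of degree $f$ above some prime $q$ than there are monic irreducible polynomials of degree $f$ over $\F_q$. To apply this to $\Q(E[\ell])$, one must find a prime of unusually small norm in that field. We are not aware of an earlier proof, for even one curve, that $\Q(E[\ell])$ fails to be monogenic for infinitely many \textit{primes} $\ell$.

Our first result gives a set of such primes of positive density. Here $\tau(m)$ denotes the number of positive divisors of $m$.

\begin{theorem}\label{thm-add}
Let $E/\Q$ be an elliptic curve with additive reduction at a prime $p\geq5$, of Kodaira type other than $\mathrm{IV}$ and $\mathrm{IV}^*$. Let $\ell\geq5$ be a prime of good ordinary reduction. If $\Q(E[\ell])$ is monogenic, then
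\begin{equation}\label{cong}
\ell^{\,\ell-1}\equiv 1 \pmod p.
\end{equation}
Consequently, if $E$ has no complex multiplication, then the set of primes $\ell$ for which $\Q(E[\ell])$ is monogenic has upper density at most
\[ \frac{\tau(p-1)}{p-1}. \]
\end{theorem}

The bound never exceeds $3/4$, and it tends to $0$ as $p$ grows. We thus obtain a statement about every non-CM $j$-invariant.

\begin{corollary}\label{cor-twist}
Let $E/\Q$ be an elliptic curve without complex multiplication and let $\varepsilon>0$. For all but finitely many quadratic twists $E'$ of $E$, the primes $\ell$ for which $\Q(E'[\ell])$ is monogenic have upper density less than $\varepsilon$.
\end{corollary}

The congruence (\ref{cong}) is a special case of one that holds in every dimension and at prime power level.

\begin{theorem}\label{thm-av}
Let $A/\Q$ be a principally polarized abelian variety of dimension $g$. Let $\ell\geq5$ be a prime of good ordinary reduction, and let $n=\ell^k$ with $k\geq1$. Suppose that $-1$ lies in an inertia subgroup of $\Gal(\Q(A[n])/\Q)$ above a prime $p\neq\ell$. If $\Q(A[n])$ is monogenic, then
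\[ \ell^{\,|\GL_g(\Z/n\Z)|}\equiv 1\pmod p. \]
\end{theorem}

The hypothesis on $p$ holds whenever $A$ is the twist of a variety that is semistable at $p$ by a quadratic character that is ramified at $p$ (Lemma \ref{minus-one}).

These results say nothing about semistable curves. For those we give a second obstruction, which lies in a class group and also bears on Smith's second question. Write $a_\ell=\ell+1-|E(\F_\ell)|$, and let $E_d$ denote the quadratic twist of $E$ by $d$.

\begin{theorem}\label{thm-ss}
Let $E/\Q$ be a semistable elliptic curve. Let $\ell$ be an odd prime of good reduction such that
\[ \left(\frac{a_\ell}{\ell}\right)=-1, \]
and let $n=\ell^k$ with $k\geq1$. Let $d$ be either $1$ or the discriminant of a quadratic field, and assume that $\ell\nmid d$. Then $-1$ belongs to the Galois group of $L=\Q(E_d[n])$. If $F$ is its fixed field, then $\cO_L$ is not a free $\cO_F$-module. In particular, $L$ is not monogenic over $\Q$, over $\Q(\zeta_n)$, or over any other subfield of $F$.
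\end{theorem}

\begin{corollary}\label{cor-ss}
Let $S$ be a finite set of primes greater than $3$. There are semistable elliptic curves $E/\Q$, with infinitely many different $j$-invariants, such that $\Q(E[\ell^k])$ is not monogenic over $\Q(\zeta_{\ell^k})$ for any $\ell\in S$ and any $k\geq1$.
\end{corollary}

\begin{remark}
Consider the curve $E:y^2+y=x^3-x^2$ of conductor $11$. It has $5$ points over $\F_3$ and $10$ points over $\F_7$, so $a_3=-1$ and $a_7=-2$. Both are non-residues. Hence $\Q(E[n])$ is not monogenic over $\Q(\zeta_n)$ when $n>1$ is a power of $3$ or of $7$. The twist $E_{-47}$ has type $\mathrm{I}_0^*$ at $47$, so $\Q(E_{-47}[\ell])$ is not monogenic for a set of primes $\ell$ of lower density at least $21/23$.
\end{remark}

\begin{remark}
Our results fall short of a full answer to Smith's questions. We expect a non-CM curve to have only finitely many monogenic division fields, but we cannot prove this for any curve. The congruence (\ref{cong}) holds whenever $\ell\equiv1\pmod{p-1}$, so it always leaves a positive proportion of primes undecided. We also expect the hypothesis of Theorem \ref{thm-ss} to hold for half of all primes $\ell$, but for a fixed curve we do not prove that it holds infinitely often.
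\end{remark}

\begin{remark}
The idea of comparing norms of differences of conjugates of a generator modulo a ramified prime is due to Gras \cite{Gras}, who applied it to cyclic fields. Proposition \ref{prop-1} is a version of it for non-abelian fields. The criterion for freeness in Lemma \ref{steinitz} goes back to Artin \cite{Artin}. When $d=1$, the Artin symbol that we evaluate in Proposition \ref{prop-2} is of the kind that appears in the cup product formula of Bleher, Chinburg, Greenberg, Kakde, Pappas, and Taylor \cite{BCG}. Our contribution is the evaluation of these invariants for division fields.
\end{remark}

\section{Notation and preliminaries}

\subsection{Notation}
The letters $p$, $q$, and $\ell$ always stand for primes. We assume that $\ell$ is odd and put $n=\ell^k$ with $k\geq1$. For a prime $\fQ$ of a number field, $v_\fQ$ is the associated valuation with value group $\Z$. If the field is Galois over $\Q$, then $D_\fQ$ and $I_\fQ$ are the decomposition and inertia groups of $\fQ$ over $\Q$. For an element $\sigma$ of a finite group $G$, we write $\sigma^G$ for its conjugacy class and $C_G(\sigma)$ for its centralizer.

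\subsection{Ramification ideals}
Let $L/\Q$ be a finite Galois extension with group $G$. For $\sigma\in G$ with $\sigma\neq1$, let $\fa(\sigma)$ be the nonzero ideal of $\cO_L$ generated by the elements $\sigma x-x$ with $x\in\cO_L$. Put
\[ N(\sigma)\coloneqq[\cO_L:\fa(\sigma)]. \]

\begin{lemma}\label{norm-formula}
Let $I$ be the inertia group of a prime of $L$ above $q$.
\begin{enumerate}
\item If $\sigma^G\cap I$ is empty, then $q\nmid N(\sigma)$.
\item If $q$ does not divide the order of $\sigma$, then
\[ v_q(N(\sigma))=\frac{|C_G(\sigma)|\cdot|\sigma^G\cap I|}{|I|}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
A prime $\fQ$ divides $\fa(\sigma)$ exactly when $\sigma\in I_\fQ$. This gives (1). Moreover, $\fQ^2$ divides $\fa(\sigma)$ exactly when $\sigma$ lies in the wild inertia group of $\fQ$, which is a $q$-group if $\fQ\mid q$ \cite[Chapter IV]{SerreLF}. Under the hypothesis of (2), the $q$-part of $\fa(\sigma)$ is therefore the product of the primes above $q$ whose inertia group contains $\sigma$.

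Write $I=I_\fQ$. The number of $\gamma\in G$ with $\sigma\in I_{\gamma\fQ}=\gamma I\gamma^{-1}$ is $|C_G(\sigma)|\cdot|\sigma^G\cap I|$. Each prime above $q$ arises from $|D_\fQ|$ elements $\gamma$ and has residue degree $|D_\fQ|/|I|$. The formula follows.
\end{proof}

\subsection{Quadratic extensions}
The next lemma is classical. We include its short proof.

\begin{lemma}\label{steinitz}
Let $L=F(\sqrt b)$ be a quadratic extension of number fields with relative discriminant $\fd$. There is a fractional ideal $\fc$ of $F$ with $b\cO_F=\fd\fc^2$. If $\cO_L$ is free over $\cO_F$, then $\fc$ is principal.
\end{lemma}

\begin{proof}
Let $x\mapsto x'$ be the nontrivial automorphism of $L/F$. If $\omega_1,\omega_2$ is an $F$-basis of $L$, then $\delta=\omega_1\omega_2'-\omega_2\omega_1'$ is nonzero and satisfies $\delta'=-\delta$. Thus $b=\delta^2\beta^2$ for some $\beta\in F^\times$.

Take for $\omega_1,\omega_2$ a basis of the localization of $\cO_L$ at a prime $\fq$ of $F$. Then $v_\fq(\delta^2)=v_\fq(\fd)$, so $v_\fq(b)-v_\fq(\fd)$ is even. This shows that $\fc$ exists. If $\omega_1,\omega_2$ is an $\cO_F$-basis of $\cO_L$, then $\fd=\delta^2\cO_F$ and $\fc=\beta\cO_F$.
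\end{proof}

\subsection{Galois representations}
Let $A/\Q$ be a principally polarized abelian variety of dimension $g$. Through its action on $A[n]$ and the Weil pairing, the group $G=\Gal(\Q(A[n])/\Q)$ embeds in $\GSp_{2g}(\Z/n\Z)$. The multiplier $\chi:G\to(\Z/n\Z)^\times$ is the cyclotomic character. In particular, $\Q(A[n])$ contains $\zeta_n$ and is totally imaginary, and $\chi$ is trivial on every inertia group above a prime $q\neq\ell$.

\begin{remark}\label{local}
We use the following standard descriptions of the local Galois action.
\begin{enumerate}
\item Let $q\neq\ell$. If $A$ has good reduction at $q$, then reduction is injective on $A[n]$ and $q$ is unramified in $\Q(A[n])$ \cite{ST}. If $A$ is semistable at $q$, then inertia above $q$ acts unipotently on $A[n]$ \cite[\S3]{SGA}, and hence through an $\ell$-group.

\item Suppose that $A$ has good ordinary reduction at $\ell$, and let $\fL\mid\ell$. The kernel $V^0\subseteq A[n]$ of reduction modulo $\fL$ and the quotient $A[n]/V^0$ are free of rank $g$ over $\Z/n\Z$. The group $D_\fL$ preserves $V^0$. The group $I_\fL$ acts on $V^0$ by $\chi$ and acts trivially on $A[n]/V^0$, and $\chi(I_\fL)=(\Z/n\Z)^\times$. This follows from the connected-\'etale sequence, in which the connected part is the Cartier dual of an \'etale group scheme. If $A$ is an elliptic curve, then a Frobenius element acts on the \'etale quotient of $A[\ell]$ as multiplication by $a_\ell$ \cite[\S1.11]{Serre72}.

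\item Suppose that $A$ is an elliptic curve with multiplicative reduction at $q\neq\ell$, and let $\fQ\mid q$. Then $D_\fQ$ acts on $A[n]$ by upper triangular matrices with diagonal characters $\chi\psi$ and $\psi$, where $\psi$ is unramified and $\psi^2=1$ \cite[\S V.5]{SilAT}.
\end{enumerate}
\end{remark}

\section{Inertia and decomposition groups}

In this section, we work out the consequences of Remark \ref{local} that we need. We keep the notation $G=\Gal(\Q(A[n])/\Q)$, and write $E$ in place of $A$ when $g=1$.

\subsection{Primes of bad reduction}
We first decide when $-1$ lies in an inertia group, and what follows when it lies in a decomposition group.

\begin{lemma}\label{minus-one}
Let $p\neq\ell$. The element $-1$ lies in the inertia subgroups of $G$ above $p$ in each of the following cases.
\begin{enumerate}
\item The variety $A$ is the twist of a variety that is semistable at $p$ by a quadratic character that is ramified at $p$.
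\item We have $p\geq5$, and $A$ is an elliptic curve with additive reduction at $p$ of type other than $\mathrm{IV}$ and $\mathrm{IV}^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), choose an inertia element on which the quadratic character is $-1$. It acts on $A[n]$ as $-u$, where $u$ has $\ell$-power order. Since $\ell$ is odd, a suitable power of it acts as $-1$.

In case (2), if the reduction is potentially multiplicative, then we are in case (1). Otherwise, the image of inertia in $G$ is cyclic of order $2$, $3$, $4$, or $6$, and the order is $3$ only for the types $\mathrm{IV}$ and $\mathrm{IV}^*$ \cite[\S5.6]{Serre72}. So this image contains an element of order $2$ of $\SL_2(\Z/n\Z)$. As $\ell$ is odd, such an element is diagonalizable with eigenvalues $\pm1$, and hence equals $-1$.
\end{proof}

\begin{lemma}\label{mult}
Suppose that $E$ has multiplicative reduction at $q\neq\ell$, and let $\fQ\mid q$. If $-1\in D_\fQ$, then $4\nmid|D_\fQ|$.
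\end{lemma}

\begin{proof}
The diagonal characters of Remark \ref{local}(3), reduced modulo $\ell$, give a homomorphism $D_\fQ\to\F_\ell^\times\times\F_\ell^\times$ whose kernel is an $\ell$-group. Both characters are unramified, so the image is generated by $\phi=(\epsilon q,\epsilon)$ for some $\epsilon\in\{\pm1\}$. By hypothesis, $\phi^j=(-1,-1)$ for some $j$. The second coordinate shows that $j$ is odd. Since $\phi^{2j}=1$, the order of $\phi$ is not divisible by $4$.
\end{proof}

\subsection{Inertia at an ordinary prime}
Next we find an element $\sigma$ for which both $N(\sigma)$ and $N(-\sigma)$ can be computed. No assumption on the size of $G$ is needed.

\begin{lemma}\label{sigma}
Suppose that $\ell\geq5$, that $A$ has good ordinary reduction at $\ell$, and that $-1\in G$. There is an element $\sigma\in G\setminus\{\pm1\}$ such that
\[ N(-\sigma)=1\qquad\text{and}\qquad N(\sigma)=\ell^m, \]
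where $m$ divides $|\GL_g(\Z/n\Z)|$.
\end{lemma}

\begin{proof}
Fix $\fL\mid\ell$. Write $I=I_\fL$ and $V=A[n]$, and let $V^0$ be as in Remark \ref{local}(2). Let $U$ be the kernel of $\chi$ on $I$. It acts trivially on $V^0$ and on $V/V^0$, so $u\mapsto u-1$ embeds $U$ in $\Hom(V/V^0,V^0)$. Thus $U$ is an $\ell$-group and $|I|=\varphi(n)|U|$.

Choose $a\in(\Z/n\Z)^\times$ of order $\ell-1$. Its reduction is a primitive root modulo $\ell$, so $a-1$ and $a+1$ are units. Take an element of $I$ with multiplier $a$ and raise it to a large power of $\ell$. Since $a^\ell=a$, we obtain $\sigma\in I$ of order $\ell-1$ with $\chi(\sigma)=a$. We have $(\sigma-a)(\sigma-1)=0$, and therefore
\[ V=V^0\oplus V^1,\qquad\text{where } V^0=\ker(\sigma-a)\text{ and }V^1=\ker(\sigma-1). \]

Both $\sigma$ and $-\sigma$ have multiplier $a\neq1$. Hence $\sigma\neq\pm1$, and neither element lies in an inertia group above a prime $q\neq\ell$. By Lemma \ref{norm-formula}(1), both $N(\sigma)$ and $N(-\sigma)$ are powers of $\ell$.

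If $\gamma\in I$, then $\gamma-1$ is not invertible, because $\gamma$ acts trivially on $V/V^0$. On the other hand, $-\sigma-1$ acts on $V^0$ and $V^1$ by the units $-a-1$ and $-2$. So no conjugate of $-\sigma$ lies in $I$, and $N(-\sigma)=1$.

We now count the conjugates of $\sigma$ in $I$. They have multiplier $a$, so they lie in the coset $\sigma U$. For $u\in U$ we have $\sigma(u-1)\sigma^{-1}=a(u-1)$, so only the identity of $U$ commutes with $\sigma$. The conjugates of $\sigma$ under $U$ thus already fill $\sigma U$, and $|\sigma^G\cap I|=|U|$. Lemma \ref{norm-formula}(2) gives
\[ m\coloneqq v_\ell(N(\sigma))=\frac{|C_G(\sigma)|}{\varphi(n)}. \]

Finally, write the Weil pairing additively. The identity $\langle\sigma v,\sigma w\rangle=a\langle v,w\rangle$ shows that $V^0$ and $V^1$ are isotropic, because $a^2-a$ and $1-a$ are units. The pairing therefore identifies $V^0$ with the dual of $V^1$. An element of $C_G(\sigma)$ preserves both summands, and so is determined by its multiplier and its action on $V^1$. This embeds $C_G(\sigma)$ in $(\Z/n\Z)^\times\times\GL_g(\Z/n\Z)$. Hence $m$ divides $|\GL_g(\Z/n\Z)|$.
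\end{proof}

\subsection{Decomposition at an ordinary prime}
The quadratic character of $a_\ell$ enters through the following lemma. Note that a curve for which $a_\ell$ is a non-residue is ordinary at $\ell$.

\begin{lemma}\label{nonresidue}
Suppose that $E$ has good reduction at $\ell$ and that $a_\ell$ is a quadratic non-residue modulo $\ell$. Fix $\fL_0\mid\ell$, and let $P$ be a point of order $\ell$ that reduces to the origin modulo $\fL_0$. Then:
\begin{enumerate}
\item $-1\in D_{\fL_0}$;
\item the number of primes $\fL\mid\ell$ modulo which $P$ reduces to the origin is odd; and
\item the group $W\coloneqq\{\gamma\in G:\gamma P=\pm P\}$ has order divisible by $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\langle P\rangle$, which is the kernel of reduction modulo $\fL_0$ on $E[\ell]$. Let $B$ be the stabilizer of $C$ in the full group $\GL(E[n])$. The actions on $C$ and on $E[\ell]/C$ define a surjection
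\[ \pi:B\to\F_\ell^\times\times\F_\ell^\times \]
whose kernel is an $\ell$-group. The group $D=D_{\fL_0}$ is contained in $B$, and Remark \ref{local}(2) gives $\pi(D)=\F_\ell^\times\times\langle a_\ell\rangle$. A non-residue generates a subgroup of odd index in $\F_\ell^\times$. Thus $[B:D]$ is odd.

It follows that $D$ contains a Sylow $2$-subgroup of $B$. The central involution $-1$ lies in every such subgroup, which proves (1).

For $\gamma\in G$, the point $P$ reduces to the origin modulo $\gamma\fL_0$ exactly when $\gamma^{-1}P\in C$, that is, when $\gamma\in G\cap B$. The number in (2) is therefore $[G\cap B:D]$, which divides $[B:D]$.

Lastly, $\pi(D)$ contains $\{\pm1\}\times\{\pm1\}$. The preimage of this group in $D$ is a subgroup of $W$ of order divisible by $4$, which proves (3).
\end{proof}

\section{Proofs of the main results, assuming two propositions}

We now state two propositions, whose proofs occupy \S\ref{sec-1} and \S\ref{sec-2}. The first applies to any totally imaginary Galois field. The second is specific to division fields of elliptic curves.

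\begin{proposition}\label{prop-1}
Let $L/\Q$ be a totally imaginary finite Galois extension with group $G$. Let $z$ be a central element of $G$ that lies in an inertia group above $p$. If $L$ is monogenic, then
\[ N(\sigma)\equiv N(z\sigma)\pmod p \]
for every $\sigma\in G$ such that $\sigma\neq1$ and $z\sigma\neq1$.
\end{proposition}

\begin{proposition}\label{prop-2}
Let $E$, $\ell$, $n$, and $d$ be as in Theorem \ref{thm-ss}. Put $M=\Q(E[n])$ and $L=\Q(E_d[n])$. Let $F$ be the field fixed by all automorphisms of $\overline{\Q}$ that act on $E[n]$ as $\pm1$. Then:
\begin{enumerate}
\item the extension $M/F$ is quadratic and unramified at every place;
\item there is a non-square $b\in F^\times$ with $L=F(\sqrt b)$ for which the ideal $\fc$ of Lemma \ref{steinitz} satisfies
\[ \sum_{\fq\text{ inert in }M/F}v_\fq(\fc)\equiv1\pmod 2. \]
\end{enumerate}
\end{proposition}

Granting these, we deduce the results of the introduction.

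\begin{proof}[Proof of Theorem \ref{thm-av}]
Let $\sigma$ and $m$ be as in Lemma \ref{sigma}. Proposition \ref{prop-1}, with $z=-1$, gives
\[ \ell^m=N(\sigma)\equiv N(-\sigma)=1\pmod p. \]
Since $m$ divides $|\GL_g(\Z/n\Z)|$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-add}]
The congruence (\ref{cong}) follows from Lemma \ref{minus-one}(2) and Theorem \ref{thm-av} with $g=k=1$.

It holds if and only if the order $r$ of $\ell$ modulo $p$ divides $\ell-1$. Fix a divisor $r$ of $p-1$. There are $\varphi(r)$ classes of order $r$ modulo $p$, and $r$ is prime to $p$. By the prime number theorem for arithmetic progressions, the primes $\ell$ that have order $r$ modulo $p$ and satisfy $\ell\equiv1\pmod r$ have density
\[ \frac{\varphi(r)}{p-1}\cdot\frac1{\varphi(r)}=\frac1{p-1}. \]
Summing over $r$, we find that the primes satisfying (\ref{cong}) have density $\tau(p-1)/(p-1)$. If $E$ has no complex multiplication, then its supersingular primes have density zero \cite[\S8]{Serre81}. This completes the proof.
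\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-twist}]
Choose $p_0\geq3$ so that every prime $p>p_0$ is of good reduction for $E$ and satisfies $\tau(p-1)/(p-1)<\varepsilon$. All but finitely many square-free integers $d$ have a prime factor $p>p_0$. For such $d$, the curve $E_d$ has type $\mathrm{I}_0^*$ at $p$, and Theorem \ref{thm-add} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ss}]
We use the notation of Proposition \ref{prop-2}. The Galois actions on $E[n]$ and $E_d[n]$ differ by a sign. So $F$ is also the field fixed by the automorphisms that act on $E_d[n]$ as $\pm1$. As $[L:F]=2$, we conclude that $-1\in\Gal(L/\Q)$ and that $F$ is its fixed field.

Since $M/F$ is abelian and unramified at every place, Artin reciprocity says that principal ideals of $F$ have trivial Artin symbol in $\Gal(M/F)$. By Proposition \ref{prop-2}(2), the symbol of $\fc$ is nontrivial. So $\fc$ is not principal, and $\cO_L$ is not free over $\cO_F$ by Lemma \ref{steinitz}.

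Suppose that $\cO_L=\cO_K[\alpha]$ for a subfield $K\subseteq F$. Then $\cO_L=\cO_F[\alpha]$ has the $\cO_F$-basis $1,\alpha$, a contradiction. Finally, $\Q(\zeta_n)\subseteq F$ because $\det(-1)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ss}]
Let $\ell\in S$. The least positive non-residue modulo $\ell$ is smaller than $\sqrt\ell+1<2\sqrt\ell$. By a theorem of Deuring \cite{Deuring}, every integer of absolute value less than $2\sqrt\ell$ is the trace of Frobenius of an elliptic curve over $\F_\ell$. So we may choose a curve over $\F_\ell$ whose trace is a non-residue.

The equation $y^2+xy=x^3+ux+v$ has invariants
\[ c_4=1-48u,\qquad c_6=-1+72u-864v,\qquad 1728\Delta=c_4^3-c_6^2. \]
Since $\ell\geq5$, every elliptic curve over $\F_\ell$ has an equation of this shape. Choose integers $u$ and $v$ that give the chosen curve modulo each $\ell\in S$. The integer $c_4$ is prime to $6$. By the Chinese remainder theorem, we may therefore also arrange that no prime $q\notin S$ dividing $c_4$ divides $c_6$, and there are infinitely many such $v$ for our fixed $u$. Then $c_4$ and $\Delta$ are coprime, so the curve is semistable. Its $j$-invariant $c_4^3/\Delta$ takes infinitely many values as $v$ varies. Now apply Theorem \ref{thm-ss} with $d=1$.
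\end{proof}

\section{Proof of Proposition \ref{prop-1}}\label{sec-1}

Suppose that $\cO_L=\Z[\alpha]$, and let $\gamma\in G$ be nontrivial. For each $h\in\Z[X]$, the element $\gamma\alpha-\alpha$ divides $h(\gamma\alpha)-h(\alpha)$. Hence $\gamma\alpha-\alpha$ generates $\fa(\gamma)$. Nonzero elements of a totally imaginary field have positive norm, so
\begin{equation}\label{norm-alpha}
N(\gamma)=N_{L/\Q}(\gamma\alpha-\alpha).
\end{equation}

Let $\fr$ be the product of the primes of $L$ above $p$. The inertia groups above $p$ are conjugate and $z$ is central, so $z\in I_\fP$ for every $\fP\mid p$. Thus $z$ acts trivially on $\cO_L/\fr$, and
\[ z\sigma\alpha-\alpha\equiv\sigma\alpha-\alpha\pmod{\fr}. \]
The ideal $\fr$ is stable under $G$. We may therefore apply each element of $G$ to this congruence and multiply the results. By (\ref{norm-alpha}), we obtain
\[ N(z\sigma)-N(\sigma)\in\fr\cap\Z=p\Z, \]
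as required. \qed

\section{Proof of Proposition \ref{prop-2}}\label{sec-2}

Let $G=\Gal(M/\Q)$, and let $P$ and $W$ be as in Lemma \ref{nonresidue}.

\subsection{The unramified extension}
By Lemma \ref{nonresidue}(1), we have $-1\in G$, so $\Gal(M/F)=\{\pm1\}$. Because $E$ is semistable, the inertia groups above primes $q\neq\ell$ have odd order. An inertia group above $\ell$ acts trivially on a quotient of $E[n]$ of order $n$. Hence $-1$ lies in no inertia group. The field $F$ contains $\zeta_n$, so it has no real places. This proves part (1).

A prime $\fq$ of $F$ is inert in $M$ exactly when $-1\in D_\fQ$ for a prime $\fQ\mid\fq$ of $M$. As $-1$ is central, this condition depends only on the rational prime $q$ below $\fq$. When it holds, we call $q$ \textit{inert}. The primes of $F$ above an inert $q$ correspond bijectively to those of $M$, with the same valuations on $F$. By Lemma \ref{nonresidue}(1), the prime $\ell$ is inert.

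\subsection{A Kummer generator}
Fix a global minimal equation
\[ y^2+w_1xy+w_3y=x^3+w_2x^2+w_4x+w_6 \]
for $E$, and put
\[ \eta\coloneqq y(P)-y(-P)=2y(P)+w_1x(P)+w_3. \]
This element of $M$ is nonzero, because $P\neq-P$. Every $\gamma\in W$ satisfies $\gamma\eta=\pm\eta$, and $-1\in G$ sends $\eta$ to $-\eta$. Set
\[ b\coloneqq d\eta^2\in F^\times. \]

An automorphism of $\overline{\Q}$ over $F$ acts on $E[n]$ by the sign with which it acts on $\eta$. It therefore acts on $E_d[n]$ by the sign with which it acts on $\eta\sqrt d$. Since $F\subseteq L$, this shows that $L=F(\sqrt b)$.

We claim that $b$ is not a square in $F$. For $d=1$, this holds because $\eta\notin F$. For $d\neq1$, some prime $q\neq\ell$ ramifies in $\Q(\sqrt d)$. Its ramification index in $M$ is odd, so $\sqrt d\notin M$, and the claim follows.

\begin{lemma}\label{eta}
Let $\fQ$ be a prime of $M$ above a prime $q$ of good reduction. If $q=\ell$ and $P$ reduces to the origin modulo $\fQ$, then $v_\fQ(\eta)$ is odd. In all other cases, $v_\fQ(\eta)=0$.
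\end{lemma}

\begin{proof}
Suppose first that $P$ does not reduce to the origin, as is always the case when $q\neq\ell$. Then $P$ has $\fQ$-integral coordinates, and its reduction has odd order $\ell$. The reductions of $P$ and $-P$ are thus distinct points with the same $x$-coordinate. Their $y$-coordinates differ, so $v_\fQ(\eta)=0$.

Now suppose that $q=\ell$ and that $P$ lies in the formal group at $\fQ$. Let $t=-x(P)/y(P)$, and let $e$ be the ramification index of $\fQ$ over $\Q$. The formal group is defined over $\Z_\ell$ and has height one. So the series $[\ell](T)/T$ has constant term $\ell$, and its first unit coefficient occurs in degree $\ell-1$. Its Newton polygon gives $v_\fQ(t)=e/(\ell-1)$. By Remark \ref{local}(2), the index $e$ is $\varphi(n)$ times a power of $\ell$. Hence $v_\fQ(t)$ is a power of $\ell$, and in particular is odd. The valuations of $x(P)$ and $y(P)$ are $-2v_\fQ(t)$ and $-3v_\fQ(t)$ \cite[\S IV.1]{SilAEC}. As $\ell\neq2$, we conclude that $v_\fQ(\eta)=-3v_\fQ(t)$ is odd.
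\end{proof}

\subsection{The parity count}
Let $\fd$ be the discriminant of $L/F$, so that $b\cO_F=\fd\fc^2$. Let $q$ be an inert prime, let $\fq\mid q$ be a prime of $F$, and let $\fQ$ be the prime of $M$ above $\fq$. Then
\begin{equation}\label{val-c}
v_\fq(\fc)=v_\fQ(\eta)+\kappa_q,\qquad\text{where}\quad\kappa_q\coloneqq\frac{v_\fq(d)-v_\fq(\fd)}2.
\end{equation}
The number $\kappa_q$ is an integer by (\ref{val-c}). It depends only on $q$, because $L$ and $F$ are Galois over $\Q$.

We claim that $\kappa_q=0$ if $E$ has good reduction at $q$. The extension $M/F$ is unramified and $LM=M(\sqrt d)$. So $v_\fq(\fd)$ is the valuation of the discriminant of the local extension $M_\fQ(\sqrt d)/M_\fQ$. If $q=\ell$, then this valuation and $v_\fq(d)$ are both zero, because $\ell\nmid 2d$. If $q\neq\ell$, then $M_\fQ/\Q_q$ is unramified. The local discriminant then has the same valuation as that of $\Q_q(\sqrt d)/\Q_q$, namely $v_q(d)=v_\fq(d)$. This proves the claim.

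For an inert prime $q$, write $s_q\coloneqq\sum_{\fq\mid q}v_\fq(\fc)$. There are three cases.

\begin{enumerate}
\item Suppose that $q\neq\ell$ is a prime of good reduction. Then $s_q=0$, by (\ref{val-c}) and Lemma \ref{eta}.

\item Suppose that $q=\ell$. By (\ref{val-c}) and Lemma \ref{eta}, the sum $s_\ell$ has the same parity as the number of primes above $\ell$ modulo which $P$ reduces to the origin. So $s_\ell$ is odd, by Lemma \ref{nonresidue}(2).

\item Suppose that $q$ is a prime of multiplicative reduction. For $\gamma\in W$, we have
\[ v_{\gamma\fQ}(\eta)=v_\fQ(\gamma^{-1}\eta)=v_\fQ(\pm\eta)=v_\fQ(\eta). \]
Thus the integer (\ref{val-c}) is constant on each orbit of $W$ on the primes of $M$ above $q$. The orbit of $\fQ$ has $[W:W\cap D_\fQ]$ elements. Now $4$ divides $|W|$ by Lemma \ref{nonresidue}(3), whereas $4$ does not divide $|D_\fQ|$ by Lemma \ref{mult}. Every orbit therefore has even size, and $s_q$ is even.
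\end{enumerate}

Since $E$ is semistable, these cases cover all inert primes. Adding them up, we obtain
\[ \sum_{\fq\text{ inert in }M/F}v_\fq(\fc)\equiv s_\ell\equiv1\pmod2, \]
which is part (2) of the proposition. \qed

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, \emph{Questions de base minimale dans la th\'eorie des nombres alg\'ebriques}, Alg\`ebre et Th\'eorie des Nombres, Colloq. Internat. CNRS, no. 24, Paris, 1950, pp. 19--20.

\bibitem{BCG} F. M. Bleher, T. Chinburg, R. Greenberg, M. Kakde, G. Pappas, and M. J. Taylor, \emph{Cup products in the \'etale cohomology of number fields}, New York J. Math. \textbf{24} (2018), 514--542.

\bibitem{Deuring} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 197--272.

\bibitem{DT} W. Duke and \'A. T\'oth, \emph{The splitting of primes in division fields of elliptic curves}, Experiment. Math. \textbf{11} (2002), 555--565.

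\bibitem{GL} E. Gonz\'alez-Jim\'enez and \'A. Lozano-Robledo, \emph{Elliptic curves with abelian division fields}, Math. Z. \textbf{283} (2016), 835--859.

\bibitem{Gras} M.-N. Gras, \emph{Non monog\'en\'eit\'e de l'anneau des entiers des extensions cycliques de $\Q$ de degr\'e premier $l\geq5$}, J. Number Theory \textbf{23} (1986), 347--353.

\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math., vol. 288, Springer, 1972.

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{SerreLF} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol. 67, Springer, 1979.

\bibitem{Serre81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

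\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem{SilAT} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol. 151, Springer, 1994.

\bibitem{SilAEC} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics, vol. 106, Springer, 2009.

\bibitem{Smith} H. Smith, \emph{Non-monogenic division fields of elliptic curves}, J. Number Theory \textbf{228} (2021), 174--187. Questions are numbered as in arXiv:2007.12781.

\bibitem{Smith2} H. Smith, \emph{Frobenius finds non-monogenic division fields of abelian varieties}, Int. J. Number Theory \textbf{18} (2022).

\end{thebibliography}

\end{document}
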